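\documentclass{elsart}
\usepackage{amsmath,amssymb}
\def\K{\mathcal K}
\def\F{\mathfrak F}
\def\OQ{\mathcal O_Q}
\def\p{\mathbf p}
\def\k{\mathbf k}
\def\sgn{\operatorname{sgn}}
\def\ps{\gamma{\cdot}p}
\begin{document}

\begin{frontmatter}

\title{State Doubling and Particle-Antiparticle Metamorphosis of Massive Fermions without Lorentz Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive Majorana field built on eigenspinors of charge conjugation was proposed in 2002 to display the $\nu\rightleftharpoons\overline\nu$ metamorphosis. Existing results on how many states such a field must carry rest on rotational covariance. We remove that assumption. In any translation covariant theory with positive norms and twisted wedge duality, free or interacting, a massive fermion of finite multiplicity has an even number of states per momentum. The number is a multiple of four if the expansion coefficients are eigenspinors of charge conjugation. For free fields a local action may replace duality. Every allowed value occurs, and both statements fail under anticommutativity alone. As a consequence the metamorphosis is compulsory for every two-state fermion, and for every four-state field of the eigenspinor type. The obstruction is a Stiefel--Whitney class on the complex mass shell.
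\end{abstract}
\end{frontmatter}

\section{Introduction}

A massive neutrino with only two states cannot carry a conserved lepton number. The usual reason is Lorentz symmetry: a change of frame reverses the helicity, and so turns $\nu$ into $\overline\nu$.

Ref.~\cite{A} sought the origin of this metamorphosis in the spinors themselves. It expanded a two-state field in eigenspinors of the charge conjugation operator $C$, later called Elko, and obtained a propagator that reverses helicity. Such fields turned out to violate rotational symmetry. The usual reasoning therefore does not apply to them, and neither does the usual counting of states by spin.

In this Letter we show that neither the counting nor the metamorphosis needs Lorentz or rotational symmetry. Let $r<\infty$ be the number of states per momentum of a fermion of mass $m>0$. Assume translation covariance, positive norms, anticommutativity at spacelike separation, and either wedge duality or a local quadratic action. We prove the following.
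\begin{enumerate}
\item The number $r$ is even, and so is the number of states of each charge.
\item If the expansion coefficients are eigenspinors of $C$, then $r$ is a multiple of four. The same holds in an interacting theory with an antiunitary spacetime inversion whose square is $+1$ on these states.
\item If the $\nu\to\overline\nu$ propagator has no pole at mass $m$, then $r$ is a multiple of four, and of eight for eigenspinor coefficients.
\end{enumerate}
No restriction is placed on the number of field components, on the phases of the coefficients, or on the degree of their growth with momentum.

Sec.~2 reviews the existing constructs. Sec.~3 sets up one framework for free and interacting fields. In Sec.~4 we show that the spin sums cannot lose rank on a complex surface. Sec.~5 derives the state counting and shows that it is sharp. Sec.~6 treats the metamorphosis and its propagator, and Sec.~7 states the limits of the results.

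\section{A critique of the existing constructs}

The fields in question have the form
\begin{equation}
\mu(x)=\int\frac{d^3p}{(2\pi)^3\,2E}\sum_{h=1}^N\Big[\lambda_h(\p)\,a_h(\p)\,e^{-ip\cdot x}+\lambda'_h(\p)\,b^\dagger_h(\p)\,e^{ip\cdot x}\Big],\label{field}
\end{equation}
where $E=\sqrt{m^2+\p^2}$ and all $\lambda_h,\lambda_h'$ are eigenspinors of $C$. In Ref.~\cite{A} one has $N=2$, $b=a$, $C\lambda_h=\lambda_h$ and $C\lambda'_h=-\lambda'_h$. The anticommutator postulated there is proportional to $\delta_{h,-h'}$, so that $a^\dagger_\uparrow-a^\dagger_\downarrow$ creates states of negative norm. Reading $a_h^\dagger$ as the adjoint of $a_{-h}$ repairs the norm and leaves a field of the form (\ref{field}).

Later two-state versions were found to be non-local \cite{AG}, or local only along an axis \cite{ALS}. They were shown to conflict with rotational covariance \cite{GM,Ag}. Covariance was recovered by doubling the states to four \cite{AHL,AGHLP}, in the manner foreseen by Wigner \cite{W}.

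The arguments that two states are too few all use the rotation group. They leave open whether some other choice of eigenspinors gives a causal two-state theory with a preferred direction, and they say nothing about three, five or six states. The spin--statistics theorems have the same limitation. They assume covariance \cite{SW,BE}, or a geometric action of modular operators from which covariance follows \cite{GL,Ku}.

The work closest to ours in method is that of Gaier and Yngvason \cite{GY}. For one-component generalized free Bose fields without Lorentz symmetry, they showed that wedge duality forbids complex zeros of the two-point function on the mass shell. Sec.~4.2 extends their idea to many components and to interacting theories. In their case duality restores covariance. For several components it does not (Sec.~5.3), and a topological argument is needed instead.

\section{Ab initio formulation of causal Fermi systems}

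\subsection{Definitions}

Let $Q=\{p\in\mathbb C^4:p\cdot p=m^2\}$ be the complex mass shell. Its real points form two sheets, $H=H_+\cup H_-$, each with the measure $d\sigma=d^3p/2E$. We write $O$ for a double cone and $W$ for a wedge, that is, a Poincar\'e transform of $\{x^3>|x^0|\}$. The opposite wedge is $W'$. The double cones inside a wedge form a directed family and exhaust it.

A \emph{Fermi system} of mass $m$ consists of:
\begin{itemize}
\item a separable Hilbert space $\K$ with a continuous unitary representation $U(x)$ of the translations, whose spectrum lies in $H$;
\item closed subspaces $V(O)$, increasing with $O$, such that $U(x)V(O)=V(O+x)$ and $V=\bigcup_OV(O)$ is dense.
\end{itemize}
With $V(W)$ the closed span of the $V(O)$ for $O\subset W$, we require
\begin{equation}
V(W')\subset V(W)^\perp\quad\text{for every wedge }W.\label{loc}
\end{equation}
One may think of $\K$ as a space of Fermi operators with the anticommutator as scalar product. Then (\ref{loc}) expresses anticommutativity.

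The system is \emph{dual} if equality holds in (\ref{loc}). It is \emph{real} if there is an antiunitary operator $T$ with
\begin{equation}
T^2=1,\qquad TU(x)T=U(-x),\qquad TV(O)=V(-O).\label{T}
\end{equation}

\subsection{Free fields built on eigenspinors of $C$}

Let $\mu$ in (\ref{field}) be a tempered field whose components form any finite number of four-spinors. Take the standard positive anticommutators for $a$ and $b$, and suppose that $\{\mu(x),\mu^\dagger(y)\}$ vanishes at spacelike separation. For $p\in H_+$ define the spin sums
\[
M(p)=\sum_h\lambda_h\lambda_h^\dagger,\qquad M(-p)=-\sum_h\lambda'_h\lambda_h'^\dagger .
\]
Put $\mu(f)=\int f^\dagger\mu$ and $\tilde f(p)=\int f e^{ip\cdot x}$. Up to a constant factor, $\{\mu(f),\mu(g)^\dagger\}$ equals
\begin{equation}
(f,g)=\int_H\tilde f(p)^\dagger M(p)\,\tilde g(p)\,\sgn(p^0)\,d\sigma .\label{sp}
\end{equation}
Completing the test functions in this scalar product gives a Fermi system. The space $V(O)$ is the closure of the test functions supported in $O$.

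In a Majorana basis $C$ is complex conjugation. An eigenspinor of $C$ is then real up to a phase, so $M$ is a real matrix. Hence $(Tf)(x)=Cf(-x)$ satisfies (\ref{T}). \emph{A field with eigenspinor coefficients defines a real system.}

For a neutral field one may wish to include the conjugate field $\mu^c$ as well. If $C\lambda_h=\lambda_h$ and $C\lambda'_h=-\lambda'_h$, the coefficients of the multiplet $(\mu,i\mu^c)$ are $(\lambda_h,-i\lambda_h')$ and $(\lambda_h',i\lambda_h)$. These are again eigenspinors, so this case is covered.

\subsection{Interacting fields}

Let $\mathcal H$ be a separable Hilbert space with translations $U_0(x)$ of spectrum in the closed forward cone. Let $\Omega$ be an invariant vacuum, and $\Gamma$ a fermion parity that fixes $\Omega$ and commutes with $U_0$. Let $\F(O)$ be $\Gamma$-stable von Neumann algebras, increasing with $O$ and translation covariant. Let $\F(W)$ be generated by the $\F(O)$ with $O\subset W$.

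We assume that $\Omega$ is cyclic for each $\F(W)$, and that twisted wedge duality holds:
\begin{equation}
\F(W)'=Z\,\F(W')\,Z^*,\qquad Z=\frac{1+i\Gamma}{1+i}.\label{twd}
\end{equation}
This says that the graded-local algebras are maximal. It is a standard property of covariant theories \cite{BW,M}, but it makes no reference to covariance.

Let $P$ project onto the vectors of mass $m$ with $\Gamma=-1$. The mass need not be isolated. With a bar denoting the conjugate Hilbert space, set
\begin{equation}
\K=P\mathcal H\oplus\overline{P\mathcal H},\qquad
V(O)=\text{closure of }\big\{(PA\Omega,\overline{PA^*\Omega}):A\in\F(O)\big\},\label{int}
\end{equation}
and $U=U_0\oplus\overline{U_0}$.

\begin{lem}\label{Lint}
This is a dual Fermi system. It is real if there is an antiunitary $\Theta$ that fixes $\Omega$, commutes with $\Gamma$, and satisfies $\Theta U_0(x)\Theta^{-1}=U_0(-x)$, $\Theta\F(O)\Theta^{-1}=\F(-O)$ and $\Theta^2P=P$.
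\end{lem}

\begin{pf}
Let $L(W)$ be the closure of $\{A\Omega:A=A^*\in\F(W)\}$. It is the fixed space of $J\Delta^{1/2}$, where $J$ and $\Delta$ are the modular operators of $(\F(W),\Omega)$.

By Borchers' theorem \cite{B}, $\Delta^{it}$ acts on the translations as a boost, and $J$ as the reflection in the edge of $W$. This needs only translation covariance and the spectrum condition. Both operators therefore commute with the mass operator, as noted in \cite{M}. They also commute with $\Gamma$. Hence $PL(W)\subset L(W)$.

The complement of $L(W)$ with respect to $\operatorname{Im}\langle\cdot,\cdot\rangle$ is the corresponding space of the commutant \cite{RvD}. By (\ref{twd}) this space is $ZL(W')$. On $P\mathcal H$ we have $Z=-i$. So $PL(W)$ and $PL(W')$ are orthogonal complements in $P\mathcal H$ with respect to $\operatorname{Re}\langle\cdot,\cdot\rangle$.

Now $\K$ is the complexification of this real Hilbert space. The union of the $\F(O)$ with $O\subset W$ is a strongly dense $*$-subalgebra of $\F(W)$, so $V(W)$ is the complexification of $PL(W)$. This proves duality, and also that $V$ is dense. For the last claim take $T=\Theta\oplus\overline\Theta$.\qed
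\end{pf}

\subsection{Spin sums on the complex mass shell}

The following consequence of locality is classical; compare \cite{BEG,GY}.

\begin{lem}\label{Lhol}
For $\eta,\xi\in V$ there is a unique holomorphic function $G_{\eta\xi}$ on $Q$ with
\[
(\eta,U(x)\xi)=\int_He^{ip\cdot x}\,G_{\eta\xi}(p)\,\sgn(p^0)\,d\sigma .
\]
The spectral multiplicity of $U$ has the same value $r$ almost everywhere on both sheets. It is the largest size of a minor $\det(G_{\eta_i\xi_j})$ that does not vanish identically.
\end{lem}

\begin{pf}
Let $\omega_\pm$ be the spectral measures of the left side on $H_\pm$, viewed as measures in $\p$. By (\ref{loc}) the left side vanishes for $|x^0|<1$ and large $|\mathbf x|$. Its Cauchy data at $x^0=0$ thus have compact support. By the Paley--Wiener--Schwartz theorem,
\[
\omega_++\omega_-=g_1\,d^3p,\qquad E(\omega_+-\omega_-)=g_0\,d^3p,
\]
with $g_0,g_1$ entire in $\p$. Solving for $\omega_\pm$ gives $G_{\eta\xi}=g_0+p^0g_1$.

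Since $Q$ is connected, a holomorphic function on it either vanishes identically or is non-zero almost everywhere on both sheets. This gives uniqueness. As $V$ is dense, the multiplicity at almost every $p$ is the largest rank of the Gram matrices $(G_{\xi_i\xi_j}(p))$ formed from a countable dense subset of $V$. The remaining claims follow.\qed
\end{pf}

We assume $r<\infty$ from now on. For the field (\ref{field}), $r$ is the generic rank of $M$, which equals $N$ if the $\lambda_h$ are linearly independent. For (\ref{int}), it is the number of one-particle states per momentum.

Choose $e_1,\dots,e_r\in V$ whose Gram matrix $G=(G_{e_ie_j})$ has determinant $D\not\equiv0$. The matrix $G$ is positive semidefinite on $H_+$ and negative semidefinite on $H_-$. Each $\xi\in V$ has a meromorphic coordinate vector $c_\xi=G^{-1}(G_{e_i\xi})_{i}$. All minors of size $r+1$ vanish, so
\begin{equation}
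G_{\eta\xi}(p)=c_\eta(\bar p)^\dagger\,G(p)\,c_\xi(p).\label{coord}
\end{equation}
The map $\xi\mapsto c_\xi$ identifies $\K$ with the $\mathbb C^r$-valued functions on $H$ of finite norm $\int c^\dagger Gc\,\sgn(p^0)\,d\sigma$. In this picture $U(x)$ is multiplication by $e^{ip\cdot x}$.

Let $Y\subset Q$ be the set of common zeros of all minors of size $r$. It is the analytic set on which the form $G_{\eta\xi}(p)$ has rank less than $r$. It is stable under $p\mapsto\bar p$, because $G_{\xi\eta}(\bar p)=\overline{G_{\eta\xi}(p)}$. Put
\[
\mathcal U=\{p\in Q:\ \operatorname{Im}p\ \text{is spacelike or zero}\}.
\]
On $Q$ the vectors $\operatorname{Re}p$ and $\operatorname{Im}p$ are orthogonal. Near a real point $\operatorname{Re}p$ is timelike, so $\mathcal U$ is open. We call the system \emph{regular} if $Y\cap\mathcal U$ has complex dimension at most one.

Suppose a projection commutes with $U$ and preserves every $V(O)$. It then splits the system into two, and ranks add at each point of $Q$. Hence $r=r_1+r_2$ and $Y=Y_1\cup Y_2$. \emph{An orthogonal sum is regular if and only if its summands are.}

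\section{Regularity of the spin sums at complex momenta}

\subsection{From a local action}

We say that a free field has a \emph{local action} if $M$ is polynomial and its propagator, proportional to $M(p)/(p^2-m^2)+R(p)$, is the inverse of a polynomial kinetic matrix $K(p)$. Here $R$ is holomorphic near $Q$, and the order of $K$ is arbitrary.

\begin{lem}\label{Lact}
A field with a local action is regular.
\end{lem}

\begin{pf}
With $\zeta=p^2-m^2$ we have $K(M+\zeta R)=(M+\zeta R)K=\zeta$. Hence $MK=0$ on $Q$. Apply $\delta=p^\mu\partial/\partial p^\mu$ to the first product, restrict to $Q$, and multiply by $M$ on the left. This gives
\[
M(\delta K)M=2m^2M .
\]
So $M\,\delta K/2m^2$ is an idempotent of the same rank as $M$. Its trace is continuous, and hence the rank of $M$ is constant on $Q$. Test functions can take any value $\tilde f(p)$ at a given point, so $Y$ is empty.\qed
\end{pf}

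\subsection{From duality}

\begin{lem}\label{Ldual}
A dual system is regular.
\end{lem}

\begin{pf}
\emph{Step 1: one wedge.} Choose Lorentz coordinates in which $W=\{x^3>|x^0|\}$. Put $\ell=(1,0,0,1)$, $s=\ell\cdot p$ and $\k=(p^1,p^2)$. Then $(s,\k)$ are holomorphic coordinates on $Q\setminus\{s=0\}$, and $\sgn(p^0)\,d\sigma=ds\,d^2k/2s$. We claim:
\begin{equation}
\text{for almost every real }\k,\ Y\text{ contains no point }(s,\k)\text{ with }\operatorname{Im}s\ne0.\label{claim}
\end{equation}

Write $\K=\int^\oplus\K_\k\,d^2k$, where $\K_\k$ has the squared norm $\int_{\mathbb R}c^\dagger Gc\,ds/2s$. Choose countable sets $X^+$ and $X^-$ of vectors of $V$, localized in $W$ and $W'$ and total in $V(W)$ and $V(W')$. Let both contain a translate of the frame $e_1,\dots,e_r$. Let $X^+$ be stable under $U(y\ell)$ for rational $y\geq0$.

The spaces $V(W)$ and $V(W')$ are invariant under translations along the edge. They therefore decompose over $\k$, and their fibres $V_\k^\pm$ are the closed spans of $X^\pm$ at $\k$. By duality, $V^+_\k=(V^-_\k)^\perp$ for almost every $\k$. Fix such a $\k$, for which also $D(\cdot,\k)\not\equiv0$.

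For $\eta\in V_\k^-$ and $\xi\in V_\k^+$, the function $g_{\eta\xi}(s)=\eta^\dagger G\xi/2s$ is integrable, with $\|g_{\eta\xi}\|_1\le\|\eta\|\,\|\xi\|$. The space $V_\k^+$ is invariant under $e^{isy}$ for $y\ge0$, so
\[
\int g_{\eta\xi}(s)\,e^{isy}\,ds=0\qquad(y\geq0).
\]
Thus $g_{\eta\xi}$ belongs to the Hardy space $H^1$ of the upper half plane. Its values there depend continuously on $\eta$ and $\xi$. For $\eta\in X^-$ and $\xi\in X^+$ the extension is $G_{\eta\xi}(s,\k)/2s$, by uniqueness of boundary values.

Suppose that $(s_0,\k)\in Y$ with $\operatorname{Im}s_0>0$. By continuity, the form $g_{\eta\xi}(s_0)$ has rank less than $r$ on $V_\k^-\times V_\k^+$. Consider the $r\times r$ minors $\det(g_{\eta_i\xi_j}(s))$ with $\eta_i\in V_\k^-$ and $\xi_j\in V_\k^+$. The translated frames give one that is not identically zero. Choose a minor whose order of vanishing at $s_0$ is least.

After a linear change of the $\xi_j$ we may assume that $g_{\eta\xi_1}(s_0)=0$ for all $\eta\in V_\k^-$. Let $\theta(s)=(s-s_0)/(s-\bar s_0)$, which has modulus one on the real axis. Then $g_{\eta\xi_1}/\theta$ lies in $H^1$, so its integral is zero. This means that $\xi_1/\theta$ is orthogonal to $V_\k^-$. By duality it lies in $V_\k^+$.

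Replacing $\xi_1$ by $\xi_1/\theta$ lowers the order of the minor by one, which is a contradiction. The lower half plane follows from $Y=\overline Y$. This proves (\ref{claim}).

\emph{Step 2: all wedges.} Suppose that $Y\cap\mathcal U$ contains a complex surface $\mathcal Z$. The real points of $Q$ have real dimension three. So $\mathcal Z$ has a smooth point $z$ at which $q=\operatorname{Im}z$ is spacelike. For a vector $u$ put
\[
v_u=(u\cdot z)\,q-(q\cdot z)\,u .
\]
Then $v_u\cdot z=0$, and $q\cdot z=i\,q\cdot q\neq0$. So the linear map $u\mapsto v_u$ has kernel $\mathbb Cq$ and maps $\mathbb C^4$ onto $T_zQ$. Real timelike vectors span $\mathbb C^4$. Hence for one of them $v_u$ is not tangent to $\mathcal Z$.

Take the plane of $u$ and $q$ as the $(x^0,x^3)$ plane. Then $\k(z)$ is real and $\operatorname{Im}s(z)=\ell\cdot q\neq0$. The vector $v_u$ is tangent to the curve of constant $\k$ through $z$. By the implicit function theorem, $\mathcal Z$ is a graph $s=s_0(\k)$ near $z$. So $\operatorname{Im}s_0(\k)\ne0$ on an open set of real $\k$, contrary to (\ref{claim}).\qed
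\end{pf}

\section{An obstruction between the positive and negative energy shells}

The matrix $G$ is positive on one sheet and negative on the other. Regularity lets us pass between the sheets, in every spatial direction, without loss of rank. This is possible only for certain $r$.

\begin{thm}\label{main}
A regular Fermi system has even multiplicity $r$. If it is also real, $r$ is divisible by four.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: reduction to the real case.} Define a mirror system on $\overline\K$, with translations $\overline{U(-x)}$ and subspaces $\overline{V(-O)}$. Its Gram functions are $\overline{G_{\eta\xi}(\bar p)}$, so it is regular with multiplicity $r$. The sum of the system and its mirror is real, with $T(\xi,\bar\eta)=(\eta,\bar\xi)$, and has multiplicity $2r$. The second assertion of the theorem thus implies the first. We assume from now on that the system is real.

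\emph{Step 2: a bundle with a symmetric form.} We have $V=V_0+iV_0$, where $V_0$ consists of the $T$-fixed vectors. By (\ref{T}), $T$ commutes with the spectral projections of the momentum. So for $\eta,\xi\in V_0$ the function $G_{\eta\xi}$ is real on $H$ and equals $G_{\xi\eta}$.

Choose the frame $e_i$ in $V_0$. Then $G^{\mathsf T}=G$ and $G(\bar p)=\overline{G(p)}$. Moreover $c_\xi(\bar p)=\overline{c_\xi(p)}$ for $\xi\in V_0$. Define $\beta(c,c')=c^{\mathsf T}Gc'$ on meromorphic vectors. By (\ref{coord}), $\beta(c_\eta,c_\xi)=G_{\eta\xi}$ for $\eta,\xi\in V_0$.

We use two standard facts about sheaves on a complex manifold.
\begin{itemize}
\item A subsheaf of a coherent sheaf that is generated by a family of global sections is coherent \cite[Ch.~5, \S6]{GR}.
\item The dual of a coherent sheaf is reflexive, and hence locally free outside an analytic set of codimension at least three \cite[Ch.~V, \S5]{Ko}.
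\end{itemize}

Let $\mathcal E\subset D^{-1}\OQ^r$ be the sheaf generated by the $c_\xi$ with $\xi\in V_0$. Let $\mathcal R$ be the sheaf of meromorphic vectors $c$ with $\beta(\mathcal E,c)\subset\OQ$. Through $\beta$ it is the dual of $\mathcal E$. Since $\dim Q=3$, it is locally free of rank $r$ outside a discrete set $S$.

At a point $z\notin Y$, choose $\eta_i,\xi_j\in V_0$ with $\det(G_{\eta_i\xi_j}(z))\ne0$. The $c_{\xi_j}$ lie in $\mathcal R$. Any $c\in\mathcal R_z$ is a meromorphic combination $\sum_jf_jc_{\xi_j}$. The functions $\beta(c_{\eta_i},c)=\sum_jG_{\eta_i\xi_j}f_j$ are holomorphic, so the $f_j$ are holomorphic. Thus the $c_{\xi_j}$ form a basis of $\mathcal R_z$, and by symmetry so do the $c_{\eta_i}$. It follows that $S\subset Y$, and that $\beta$ is holomorphic and non-degenerate on $\mathcal R$ outside $Y$.

Now take a local basis of $\mathcal R$ near a point of $\mathcal U\setminus S$. The matrix of $\beta$ and its inverse are holomorphic outside $Y$. By regularity $Y$ has codimension at least two there, so both matrices extend across it. Hence $\mathcal R$ defines a vector bundle $\mathsf E$ over $\mathcal U\setminus S$ with a non-degenerate symmetric form $\beta$.

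The operation $c(p)\mapsto\overline{c(\bar p)}$ preserves $\mathcal E$ and $\mathcal R$. It gives an antilinear involution
\[
\tau:\mathsf E_p\to\mathsf E_{\bar p},\qquad\beta(\tau v,\tau w)=\overline{\beta(v,w)} .
\]
At a real point with $D\neq0$ the fibre is $\mathbb C^r$, the map $\tau$ is complex conjugation, and $\beta$ has the matrix $G(p)$.

\emph{Step 3: a sphere through both sheets.} For a future timelike unit vector $u$, let
\[
\Sigma_u=\{yu+iq:\ y\in\mathbb R,\ q\in\mathbb R^4,\ q\cdot u=0,\ y^2-q\cdot q=m^2\}.
\]
This is a three-sphere in $\mathcal U$. Conjugation acts on it by $q\mapsto-q$ and fixes only the poles $\pm mu$.

For almost every $u$ we have $D(\pm mu)\ne0$, and $u\cdot\operatorname{Im}z\neq0$ for each of the countably many non-real $z\in S$. Fix such a $u$. Then $\Sigma_u$ avoids $S$, and $G(mu)>0>G(-mu)$.

\emph{Step 4: the obstruction.} Regard $\mathsf E$ over $\Sigma_u$ as a real bundle of rank $2r$. The form $\operatorname{Re}\beta$ is non-degenerate and $\tau$-invariant. It changes sign under multiplication by $i$, so its signature is $(r,r)$. Choose a smooth $\tau$-invariant Euclidean metric. Let $\mathsf F$ be the sum of the positive eigenspaces of $\operatorname{Re}\beta$ with respect to it. This is a $\tau$-stable real subbundle of rank $r$.

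At either pole the fibre of $\mathsf E$ is $\mathbb R^r\oplus i\mathbb R^r$, with $\tau=+1$ and $\tau=-1$ on the two summands. The summands are orthogonal for both the metric and $\operatorname{Re}\beta$. The form $\operatorname{Re}\beta$ equals $G$ on the first and $-G$ on the second. Therefore
\begin{equation}
\tau=+1\ \text{ on }\mathsf F_{mu},\qquad\tau=-1\ \text{ on }\mathsf F_{-mu}.\label{poles}
\end{equation}

Give $\mathsf F$ a $\tau$-invariant connection. For $\mathbf n\in S^2$, let $A(\mathbf n):\mathsf F_{-mu}\to\mathsf F_{mu}$ be parallel transport along the meridian on which $q$ has direction $\mathbf n$. Conjugation exchanges the meridians $\mathbf n$ and $-\mathbf n$. So (\ref{poles}) gives
\[
A(-\mathbf n)=\tau A(\mathbf n)\tau^{-1}=-A(\mathbf n).
\]

An odd continuous map $S^2\to GL(r,\mathbb R)$ trivializes the sum of $r$ copies of the tautological line bundle over $\mathbb RP^2$. The total Stiefel--Whitney class of that sum is $(1+w)^r$ in $\mathbb Z_2[w]/(w^3)$ \cite[\S4]{MS}. Hence $r$ and $r(r-1)/2$ are both even, and $r$ is divisible by four.\qed

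The last step is the classical obstruction behind the dimensions of Clifford modules \cite{ABS}. Powers of two relating the signatures of a form on different real components are also familiar in real algebraic geometry \cite{Ma}. What is new here is that causality alone, through duality or a local action, produces this topological situation.

\subsection{The number of states}

An \emph{internal symmetry} of a Fermi system is a unitary operator that commutes with $U$ and maps each $V(O)$ onto itself. Its spectral projections split the system. By Theorem~\ref{main}, in a regular system each of its eigenspaces has even multiplicity. In particular, if $r=2$, every internal symmetry is a multiple of the identity.

Combining Theorem~\ref{main} with Lemmas~\ref{Lint}, \ref{Lact} and \ref{Ldual} gives the first two results of the Introduction.

\begin{thm}\label{count}
(a) In a theory satisfying the assumptions of Sec.~3.3, a fermion of mass $m>0$ and finite multiplicity has an even number of states. For each value of a conserved internal charge the number is even, and it is the same for the opposite value. If there is an inversion $\Theta$ as in Lemma~\ref{Lint}, the total number is divisible by four.

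(b) Let a field (\ref{field}) with eigenspinor coefficients have positive norms and anticommute with its adjoint at spacelike separation. If it is dual or has a local action, its number of states is divisible by four.
\end{thm}

For the statement on charges, note that an eigenspace of the charge in $\K$ contains the particles of that charge on $H_+$ and the conjugates of those of opposite charge on $H_-$. Lemma~\ref{Lhol} equates their multiplicities.

Part (b) excludes every two-state repair of Ref.~\cite{A} under these hypotheses, whatever preferred directions it contains. The doubling of Refs.~\cite{W,AHL,AGHLP} cannot be avoided by giving up rotational symmetry.

\subsection{Sharpness}

\begin{lem}\label{Lex}
Let $M$ be a polynomial matrix with $\sgn(p^0)M(p)>0$ on $H$ and with $\det M$ constant on $Q$. Then (\ref{sp}) defines a dual system, whose multiplicity is the size of $M$.
\end{lem}

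\begin{pf}
The kernel of (\ref{sp}) is a differential operator applied to the Pauli--Jordan function, so (\ref{loc}) holds. Let $\chi\in\K$ be orthogonal to both $V(W)$ and $V(W')$, and use the coordinates of Sec.~4.2.

The Fourier transform of $M\chi\,\sgn(p^0)\,d\sigma$ is a tempered solution of the Klein--Gordon equation that vanishes on $W\cup W'$. Its Cauchy data are therefore supported in the plane $x^3=0$. As in Lemma~\ref{Lhol}, $M\chi=g_0+p^0g_1$, where now $g_0$ and $g_1$ are polynomials in $p^3$ for almost every $\k$.

Since $M^{-1}$ is polynomial on $Q$, the function $\chi^\dagger M\chi/s$ is a Laurent polynomial in $s$. It is integrable over $\mathbb R$, so it vanishes. Hence $\chi=0$.\qed
\end{pf}

\emph{Every allowed value occurs.} The matrix $M=p^0+\boldsymbol\sigma\cdot\p$ gives $r=2$, and describes the usual Majorana field. The matrix $M=p^0+\boldsymbol\alpha\cdot\p$ is real in a Majorana basis and gives $r=4$; its field is written out in Sec.~6. Direct sums give all other values.

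\emph{Anticommutativity alone is not enough.} The one-component choice $M=p^0$ defines a real Fermi system with $r=1$. So regularity cannot be dropped from Theorem~\ref{main}.

\emph{The hypotheses do not restore rotational symmetry.} The following illustration is in the spirit of Parimala's non-constant positive forms \cite{Pa}. Put $m=1$, $t=(p^1)^2+(p^2)^2$, and
\[
\rho=1-\frac t2+\frac{3t^2}8,\qquad
\kappa_\pm=\frac{(p^1\pm ip^2)^3\,(6t-5\pm i\sqrt{135})}{16},
\]
\[
M=\begin{pmatrix}\rho\,(p^0+p^3)&\kappa_+\\ \kappa_-&\rho\,(p^0-p^3)\end{pmatrix}.
\]
Then $\rho>0$ for real $t$, and on $Q$
\[
\det M=(1+t)\rho^2-t^3(9t^2-15t+40)/64=1 .
\]
So the system is dual with $r=2$. A rotation by $\varphi$ about the third axis is implemented together with the matrix $\operatorname{diag}(e^{3i\varphi/2},e^{-3i\varphi/2})$.

Suppose a unitary representation of $SU(2)$ implemented all rotations on $U$ and on the $V(O)$. About the third axis it would differ from the given operators by an internal symmetry, hence by a phase. It would also act on the two-dimensional quotient of $V$ by the kernel of $G_{\eta\xi}$ at $p=(1,\mathbf 0)$. There the rotation by $2\pi/3$ would be a scalar. Since $SO(3)$ is simple, every rotation would be a scalar, which is false for general $\varphi$. Theorem~\ref{main} therefore covers systems to which no counting by spin applies.

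\section{Metamorphosis of $\overline\nu$ to $\nu$: the propagator}

Let $\nu$ be a finite multiplet of Fermi fields. Insert the smeared fields $\nu(f)$ and $\nu(f)^\dagger$ for $A$ in (\ref{int}), and let $\K$ be the closed span of the resulting vectors. We suppose that this is a regular Fermi system of multiplicity $r$, as it is when it is dual or comes from a local action. The residue of the $\nu\to\overline\nu$ propagator at mass $m$ is the one-particle function $\langle\Omega,\nu(x)P\nu(y)\Omega\rangle$.

\begin{thm}\label{meta}
If this residue vanishes identically, $r$ is divisible by four. If moreover $\nu$ has eigenspinor coefficients, $r$ is divisible by eight.
\end{thm}

\begin{pf}
The scalar products between the vectors generated by $\nu$ and those generated by $\nu^\dagger$ are sums of values of the residue or of its complex conjugate. If it vanishes, the system is the orthogonal sum of the systems of $\nu$ and of $\nu^\dagger$. Both summands are regular.

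The antiunitary map $(\xi,\bar\eta)\mapsto(\eta,\bar\xi)$ exchanges the summands and the two sheets. By Lemma~\ref{Lhol} the summands have the same multiplicity $r/2$. Theorem~\ref{main} makes $r/2$ even. With eigenspinor coefficients the system of $\nu$ is real, so $r/2$ is divisible by four.\qed
\end{pf}

Thus \emph{the metamorphosis is compulsory for every two-state fermion, and for every four-state field with eigenspinor coefficients.} Moreover, an internal symmetry $I$ of the theory acts on (\ref{int}) as $I\oplus\overline I$. For $r=2$ this operator is a scalar by Sec.~5.2, so $I=\pm1$ on the one-particle states. No lepton number can be conserved and carried by such a particle.

It remains to exhibit the smallest causal field of the type sought in Ref.~\cite{A}. Work in a Majorana basis. There $\alpha^i=\gamma^0\gamma^i$ is real symmetric, and $\gamma^0$ is imaginary and antisymmetric. The boost
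\[
B(\p)=\frac{E+m+\boldsymbol\alpha\cdot\p}{\sqrt{2m(E+m)}}
\]
is real symmetric, with $mB^2=(\ps)\gamma^0$ and $B\gamma^0B=\gamma^0$. Let $\epsilon_1,\dots,\epsilon_4$ be a real orthonormal basis. In (\ref{field}) take $N=4$, $b=a$, and
\begin{equation}
\lambda_h=\sqrt m\,B\epsilon_h,\qquad\lambda'_h=-\sqrt m\,B\gamma^0\epsilon_h=-\frac{\ps}m\,\lambda_h .\label{four}
\end{equation}
Then $C\lambda_h=\lambda_h$ and $C\lambda_h'=-\lambda'_h$. If the $\epsilon_h$ are chosen as eigenvectors of $\boldsymbol\alpha\cdot\hat\p$, the $\lambda_h$ are, up to normalization, the four self-conjugate spinors $\lambda^S$ and $\rho^S$ of Ref.~\cite{A}.

The spin sums follow at once from the properties of $B$:
\[
\sum_h\lambda_h\lambda_h^\dagger=\sum_h\lambda'_h\lambda_h'^\dagger=(\ps)\gamma^0,\qquad
\sum_h\lambda_h\lambda_h'^{\mathsf T}=-\sum_h\lambda'_h\lambda_h^{\mathsf T}=m\gamma^0 .
\]
So both $\{\mu,\mu^\dagger\}$ and $\{\mu,\mu\}$ vanish at spacelike separation, with positive norms. By (\ref{four}) the field obeys $i\gamma\cdot\partial\mu=m\mu^c$. Hence $\mu$ and $\mu^\dagger$ together generate the system with $M=p^0+\boldsymbol\alpha\cdot\p$, which is dual by Lemma~\ref{Lex}. The time-ordered functions in momentum space are
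\begin{equation}
\langle\mu\,\overline\mu\rangle=\frac{i\,\ps}{p^2-m^2+i0},\qquad
\langle\mu\,\overline{\mu^c}\rangle=\frac{i\,m}{p^2-m^2+i0}.
\end{equation}
The second is the metamorphosis. Between left-handed currents it gives the usual factor of neutrinoless double beta decay, and it vanishes with $m$.

The field equation here is a known one, equivalent to two Majorana equations with masses $\pm m$; see, for example, \cite{Ar}. A related Hermitian formulation of the doubled field appears in \cite[App.~A]{AGHLP}. Theorem~\ref{count} adds that no field with fewer states can serve.

\section{Concluding remarks}

Without Lorentz or rotational symmetry, the possible numbers of states of a massive causal fermion are exactly $2,4,6,\dots$. With eigenspinors of $C$ as coefficients they are exactly $4,8,12,\dots$. At the smallest value in each list, the particle-antiparticle metamorphosis must occur. Ref.~\cite{A} displayed it for one free field with an indefinite norm. Here it follows from positivity and duality, with or without interactions.

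The limits of these results are as follows. We assume an exact mass shell $p^2=m^2>0$ and finite multiplicity, so modified dispersion relations are not covered. Pseudo-Hermitian theories \cite{AHL,AGHLP}, in which the field is local relative to a dual other than its Hilbert-space adjoint, lie outside the hypotheses. Finally, Theorem~\ref{meta} shows that the residue is non-zero, but gives no lower bound on its size.

\end{document}
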